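# Cyclotomic associators as moperad isomorphisms: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calaque and Gonzalez proved that Enriquez's cyclotomic associators are the equivariant isomorphisms between two moperads, compatibly with the bitorsor structures. We give a short proof of the full result. It does not use the coherence theorem for braided module categories, the KZ equation, or Enriquez's torsor theorem. As a by-product, one of the three equations defining the graded cyclotomic Grothendieck–Teichmüller group follows from the other two.

## 1. Introduction

Fix a field $\mathbf k$ of characteristic $0$ and an integer $N\ge1$, and put $\Gamma=\mathbb Z/N$.

**Known results.** Drinfeld associators [Dr] are the isomorphisms between the operads of parenthesized braids and of parenthesized chord diagrams [BN, Fr]. Enriquez [En] defined cyclotomic associators, and two groups acting on them, by explicit equations. Calaque and Gonzalez [CG] identified these with isomorphisms and automorphisms of moperads. Their results are Theorems A–C below, of which B is the main one.

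Theirs is the only proof I know. The result is surveyed in [CR], and [DHLRS] treats $N=1$ with another framing. Universal properties related to Theorem A appear in [En, Br, SSS].

**What is new.** We prove the same statements with the following simplifications.

| Step | Known proof | Here |
|---|---|---|
| Presentation of $\mathbf{PaB}^1$ | Enriquez's coherence theorem | a direct argument |
| Passage to $\mathbf{PaB}^\Gamma$ | a second presentation theorem, by lifting words | a quotient by a free action |
| The arity-one parameter | the mixed pentagon, the octagon and two hexagons | one linking number |
| Invertibility | explicit relations among braids [En, §§1.6, 2.3] | a circle action |
| The two groups | two injectivity and homomorphism proofs, then Enriquez's torsor theorem | direct classification and one composition rule |

The method also gives Theorem D. It is conjectured in [CG, §5.4] and recorded as open in [EF, Remark 2.5]. The cases $N=1,2$ are essentially contained in [Dr] and [H]. It is not needed for Theorems A–C.

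**Classical inputs.** Theorems A–C use the following facts.

- **(I1)** The bracketings of a word are the vertices of a simply connected 2-complex. Its edges are single rebracketings, and its faces are pentagons and squares of independent rebracketings [ML].
- **(I2)** The braid group $B_n^1$ of $n$ unordered points in $\mathbb C^\times$ is generated by the half-twists $\sigma_1,\dots,\sigma_{n-1}$ and the turn $\tau$ of the first point around $0$. The defining relations are the braid relations among the $\sigma_i$, and that $\tau$ commutes with $\sigma_1\tau\sigma_1,\sigma_2,\dots,\sigma_{n-1}$ [Ch].
- **(I3)** Prounipotent completion, written with a hat, is universal for maps to prounipotent groupoids and preserves finite products [Fr].
- **(I4)** The non-cyclotomic case [Dr, BN, Fr], with $R$ and $\Phi$ the braiding and associativity arrows of $\mathbf{PaB}$:
  - Isomorphisms $\widehat{\mathbf{PaB}}\to G\mathbf{PaCD}$ correspond to associators $(\mu,\varphi)$, with $\mu\ne0$, by $R\mapsto e^{\mu t_{12}/2}$ and $\Phi\mapsto\varphi$.
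  - Automorphisms of the source correspond to $(\lambda,f)\in\mathrm{GT}(\mathbf k)$, by $R\mapsto(R^{1,2}R^{2,1})^{(\lambda-1)/2}R$ and $\Phi\mapsto f\Phi$.
  - Automorphisms of the target correspond to $(\lambda,g)\in\mathrm{GRT}(\mathbf k)$. They multiply $t_{12}$ by $\lambda$, and send the trivial arrows $12\to21$ and $(12)3\to1(23)$ to $1$ and $g$.
  - Composition gives Drinfeld's group laws and actions.

## 2. Definitions and statements

We follow [CG]. The product $fg$ of two arrows means $f$ followed by $g$. All morphisms of operads and moperads in groupoids are the identity on objects.

### Moperads

A *moperad* $M$ over an operad $O$ is a collection $M(I)$, functorial in bijections of finite sets, with associative and unital compositions
$$\circ_0:M(I)\times M(J)\to M(I\sqcup J),\qquad \circ_i:M(I)\times O(J)\to M((I\setminus i)\sqcup J).$$
Taking $J=\emptyset$ in $\circ_i$ deletes the strand $i$. In a *$\Gamma$-moperad*, $\Gamma^I$ acts on $M(I)$ compatibly with this structure. Under $\circ_i$, the $i$-th factor acts diagonally on the new strands. We write $s_i$ for the generator of that factor, and $s^\alpha=\prod s_i^{\alpha_i}$.

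Let $\mathbf{Pa}_0(I)$ be the set of bracketed words that begin with $0$ and use each letter of $\{0\}\sqcup I$ once. Let $\mathbf{Pa}_0^\Gamma(I)=\mathbf{Pa}_0(I)\times\Gamma^I$ be the set of such words with labelled letters, for example $(01_a)2_b$.

Superscripts denote substitution of words, as in $E^{01,2}$. Strands not mentioned are added on the outside, by $p\circ_0(-)$. An arrow $\beta$ of $O$ is regarded as the arrow $(01)\circ_1\beta$ of $M$. For groupoids each composition $\circ$ is a functor, so for $f:p\to p'$ and $g:q\to q'$ we have
$$(f\circ q)(p'\circ g)=f\circ g=(p\circ g)(f\circ q').\tag{1}$$

### Braids

The groupoid $\mathbf{PaB}^1(I)$ is the fundamental groupoid of the configuration space of $I$ in $\mathbb C^\times$. Its base points $\mathbf{Pa}_0(I)$ are infinitesimally nested configurations on $\mathbb R_{>0}$. The composition $\circ_0$ inserts a tiny configuration around $0$. The composition $\circ_i$ replaces $z_i$ by points $z_i(1+\varepsilon w_j)$; this is the cylinder framing.

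Let $E=E^{0,1}$ be the full turn of $1$ around $0$. Let $\Psi=\Psi^{0,1,2}:(01)2\to0(12)$ be the real path. Both $E$ and $R$ turn in the positive direction.

Put $\zeta=e^{2\pi\sqrt{-1}/N}$. Taking $N$-th powers makes
$$W_I=\{z\in\mathbb C^I: z_i\ne0,\ z_i\ne\zeta^az_j\text{ for }i\ne j,\ a\in\Gamma\}$$
a $\Gamma^I$-covering of the configuration space. The $\Gamma$-moperad $\mathbf{PaB}^\Gamma$ consists of the fundamental groupoids of these coverings, with the lifted base points $\mathbf{Pa}_0^\Gamma$. The label $a$ on $i$ means $z_i\in\zeta^a\mathbb R_{>0}$.

### Chord diagrams

The Lie algebra $\mathfrak t_I^\Gamma$ has generators $t_{0i}$ and $t_{ij}^a=t_{ji}^{-a}$, where $a\in\Gamma$. Put $c_{ij}=t_{0i}+t_{0j}+\sum_at_{ij}^a$. The relations, for distinct indices, are
$$[t_{0i},t_{jk}^a]=[t_{ij}^a,t_{kl}^b]=[t_{ij}^a,t_{ik}^{a+b}+t_{jk}^b]=[t_{0i},c_{ij}]=[t_{ij}^a,c_{ij}]=0.\tag{2}$$

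These algebras form a $\Gamma$-moperad over the Drinfeld–Kohno operad $\mathfrak t$. The element $s_i$ sends $t_{ij}^a$ to $t_{ij}^{a+1}$ and fixes the other generators. An inserted $t_{jk}$ becomes $t_{jk}^0$. Deleting a strand kills the chords ending on it, and doubling a strand acts on those chords by
$$(t_{12}^a)^{0,12,3}=t_{13}^a+t_{23}^a,\qquad (t_{01})^{0,12}=c_{12},\qquad (t_{01})^{01,2}=c_{12}-t_{01}.$$
By (2), $\mathfrak t_2^\Gamma=\mathfrak f\oplus\mathbf kc$, where $c=c_{12}$ is central and $\mathfrak f$ is free on $t_{01}$ and the $t_{12}^a$.

The $\Gamma$-moperad $\mathcal D=G\mathbf{PaCD}^\Gamma(\mathbf k)$ has objects $\mathbf{Pa}_0^\Gamma$, and every set of arrows in $\mathcal D(I)$ is $\exp\hat{\mathfrak t}_I^\Gamma$. The group $\Gamma^I$ acts on both labels and chords. The orbit of an arrow $\xi:(p,\alpha)\to(q,\beta)$ is recorded by
$$s^{-\alpha}\xi s^\beta\in T_I:=\exp\hat{\mathfrak t}_I^\Gamma\rtimes\Gamma^I.$$
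This is the corresponding $N$-chord diagram of [CG].

### Cyclotomic associators

Write $\psi'=\psi^{0,2,1}$. Enriquez's set $\mathrm{Ass}^\Gamma(\mathbf k)$ consists of the triples $(\mu,\varphi,\psi)$ in which $(\mu,\varphi)$ is an associator and $\psi\in\exp\hat{\mathfrak f}$ satisfies
$$\psi^{01,2,3}\psi^{0,1,23}=\psi^{0,1,2}\psi^{0,12,3}\varphi^{1,2,3},\tag{3}$$
$$e^{\mu t_{01}/N}\,\psi\, e^{\mu t_{12}^0/2}\,\psi'^{-1}e^{\mu t_{02}/N}\ s_2\cdot\big(\psi' e^{\mu t_{12}^0/2}\psi^{-1}\big)=e^{\mu c/N}.\tag{4}$$

In [CG] these equations are read modulo the central element, which is the sum of all generators. This makes no difference. For every $\psi\in\exp\hat{\mathfrak f}$, the two sides of (3) have the same coefficient of $t_{03}$, and the two sides of (4) have the same coefficient of $t_{02}$.

### Statements

**Theorem A.** *As a $\mathbf{PaB}$-moperad with objects $\mathbf{Pa}_0$, the moperad $\mathbf{PaB}^1$ is presented by $E$, $\Psi$ and the relations*
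$$\Psi^{0,\emptyset,1}=1,\tag{U}$$
$$\Psi^{01,2,3}\Psi^{0,1,23}=\Psi^{0,1,2}\Psi^{0,12,3}\Phi^{1,2,3},\tag{M}$$
$$\Psi E^{0,12}\Psi^{-1}=E^{0,1}E^{01,2},\tag{R}$$
$$E^{01,2}=\Psi R^{1,2}(\Psi^{0,2,1})^{-1}E^{0,2}\,\Psi^{0,2,1}R^{2,1}\Psi^{-1}.\tag{O}$$

**Theorem B.** *The $\Gamma$-equivariant isomorphisms $(\widehat{\mathbf{PaB}},\widehat{\mathbf{PaB}}{}^\Gamma)\to(G\mathbf{PaCD},\mathcal D)$ are in bijection with $\mathrm{Ass}^\Gamma(\mathbf k)$. The triple $(\mu,\varphi,\psi)$ corresponds to $E\mapsto e^{\mu t_{01}/N}s_1$ and $\Psi\mapsto\psi$.*

**Theorem C.** *The equivariant automorphism groups of these two pairs are Enriquez's groups $\mathrm{GTM}_{\bar1}(N,\mathbf k)$ and $\mathrm{GRT}_{\bar1}^\Gamma(\mathbf k)$, recalled in §5. With the bijection of Theorem B, these identifications form an isomorphism of bitorsors.*

**Theorem D.** *In the definition of $\mathrm{GRT}_{\bar1}^\Gamma(\mathbf k)$, the special condition (7) follows from the mixed pentagon and octagon equations.*

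We shall twice use the following observation.

**(Q)** Suppose a group acts on a groupoid, freely on objects. Then the orbits form a groupoid. An arrow upstairs is the same as an arrow downstairs together with a lift of its source.

## 3. Proof of Theorem A

The proof follows the pattern used for ordinary braids in [JS, Fr].

The relations hold in $\mathbf{PaB}^1$. For (U) and (M), the chamber $0<z_1<\dots<z_n$ is contractible. Relation (R) says that rotating two points about $0$ amounts to rotating one and then the other. Relation (O) says that the loop of $2$ around both $0$ and $1$ is $\sigma_1\tau\sigma_1$.

So the presented moperad $Q$ maps to $\mathbf{PaB}^1$. By (Q), it suffices to show that $Q(n)/\mathfrak S_n\to\mathbf{PaB}^1(n)/\mathfrak S_n$ is an isomorphism.

**Elementary arrows.** By (1) and associativity, every arrow of $Q$ is a product of arrows
$$p\circ_0\Psi^{A,B,C},\qquad p\circ_i\beta,\qquad p\circ_0E^{A,B}$$
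and their inverses. Here $p,A,B,C$ are words and $\beta$ is an arrow of $\mathbf{PaB}$. Deleting strands $2,3$ in (M) gives $\Psi^{0,1,\emptyset}=1$, and deleting both strands in (R) gives $E^{0,\emptyset}=1$. With (U), this lets us assume that $B$ and $C$ are nonempty.

**Removing brackets.** The objects of $Q(n)/\mathfrak S_n$ are the bracketings of $0\bullet\cdots\bullet$. Each edge of the complex (I1) is an instance of $\Psi$ or $\Phi$. The pentagons commute by (M) and the pentagon of $\mathbf{PaB}$, and the squares commute by (1).

Hence exactly one product of edges joins any two objects. Setting these products equal to $1$ turns the groupoid into its vertex group $Q_n$. By (1), the class in $Q_n$ of an elementary arrow does not depend on how its words are bracketed. The same procedure turns $\mathbf{PaB}(n)/\mathfrak S_n$ into Artin's group $B_n$, and $\mathbf{PaB}^1(n)/\mathfrak S_n$ into $B_n^1$.

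**Generators of $Q_n$.** Elementary arrows of the first kind are now trivial.

For the second kind, rebracket $p$ as $0(q)$. The arrow becomes $(01)\circ_1(q\circ_i\beta)$, which lies in the image of $B_n\to Q_n$. We write $\sigma_i$ also for the images of Artin's generators.

For the third kind, the class depends only on the numbers $k$ and $l$ of nonzero letters in $A$ and $B$. Call it $e_{k,l}$. Substituting words into (R) and (O) gives
$$e_{k,l+1}=e_{k,l}\,e_{k+l,1},\qquad e_{k+1,1}=\sigma_{k+1}\,e_{k,1}\,\sigma_{k+1}.$$
Thus $\tau:=e_{0,1}$ and the $\sigma_i$ generate $Q_n$.

**Relations in $Q_n$.** The $\sigma_i$ satisfy the braid relations. By (1), $\tau=p\circ_0E$ commutes with $f\circ_0(01)$ for every arrow $f$ of $Q(n-1)$. These elements include $\sigma_2,\dots,\sigma_{n-1}$ and $e_{1,1}=\sigma_1\tau\sigma_1$.

By (I2) we obtain a surjection $B_n^1\to Q_n$. Its composite with $Q_n\to B_n^1$ is the identity, so both maps are isomorphisms. ∎

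## 4. Proof of Theorem B

### Step 1. Removing the labels

Let $\mathcal T$ be a $\Gamma$-moperad in groupoids over $\mathbf{PaB}$, with objects $\mathbf{Pa}_0^\Gamma$. The quotients $\mathcal T(I)/\Gamma^I$ form a moperad $\mathcal T/\Gamma$ with objects $\mathbf{Pa}_0$. Each of its arrows has a *shift* in $\Gamma^I$: the target labels minus the source labels of any lift.

By (Q), equivariant morphisms are the same as shift-preserving morphisms between the quotients. By path lifting, $\mathbf{PaB}^\Gamma/\Gamma=\mathbf{PaB}^1$. Preservation of shifts can be checked on generators, so Theorem A gives the following.

**Lemma 1.** *Equivariant morphisms $\mathbf{PaB}^\Gamma\to\mathcal T$ correspond to the solutions $(E,\Psi)$ of (U), (M), (R), (O) in $\mathcal T/\Gamma$ with shifts $\bar1$ and $(\bar0,\bar0)$.*

This is also the presentation of $\mathbf{PaB}^\Gamma$ in [CG, §4.4], whose relations are the lifts of these four.

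### Step 2. Solving the relations

Fix an operad morphism given by $R\mapsto e^{\mu t_{12}/2}$ and $\Phi\mapsto\varphi$. For later use we allow $\mu=0$ in this step.

The arrows of $\mathcal D/\Gamma$ are the elements of the groups $T_I$. The candidates in Lemma 1 are therefore
$$E=e^{\nu t_{01}/N}s_1\quad(\nu\in\mathbf k),\qquad \Psi=\psi\in\exp\hat{\mathfrak t}_2^\Gamma.$$

- Deleting strand $1$ kills $\mathfrak f$ but not $c$. So (U) says that $\psi\in\exp\hat{\mathfrak f}$.
- Relation (M) is equation (3).
- Relation (R) always holds, since $E^{0,1}E^{01,2}=E^{0,12}=e^{\nu c/N}s_1s_2$ is central in $T_2$.
- Relation (O) reads
$$e^{\nu(c-t_{01})/N}s_2=\psi\, e^{\mu t_{12}^0/2}\,\psi'^{-1}\,e^{\nu t_{02}/N}s_2\,\psi'\,e^{\mu t_{12}^0/2}\,\psi^{-1}.$$

Apply to this last equation the *linking number* $T_2\to(\mathbf k,+)$, the homomorphism that kills $\Gamma^2$ and sums the coefficients of the $t_{12}^a$. The terms in $\psi$ and $\psi'$ cancel, leaving $\nu=\mu$. With $\nu=\mu$, the equation is (4).

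Thus equivariant morphisms $G:\mathbf{PaB}^\Gamma\to\mathcal D$ over $(\mu,\varphi)$ correspond to the solutions $\psi\in\exp\hat{\mathfrak f}$ of (3) and (4). By (I3), each extends uniquely to the completion.

We also record what $G$ does to meridians. Associate the generators $t_H=t_{0i}$ and $t_H=t_{ij}^a$ with the hyperplanes $H=\{z_i=0\}$ and $H=\{z_i=\zeta^az_j\}$. A lift of $(E^{0,i})^N$ is a meridian of the first. The translate by $s_i^a$ of an inserted $R^{i,j}R^{j,i}$ is a meridian of the second. For these meridians $\gamma_H$,
$$G(\gamma_H)=e^{\mu t_H}.\tag{5}$$

### Step 3. Invertibility

Let $\mu\ne0$. Let $\mathfrak g$ be the associated graded of the Lie algebra of $\widehat{\pi_1(W_I)}$, for the lower central series. It is generated by $H_1(W_I;\mathbf k)$, hence by the classes $m_H$ of the meridians.

Each relation in (2) has the form $[t_H,\sum_{H'\supset X}t_{H'}]=0$, where $X\subset H$ is an intersection of codimension two. The $m_H$ satisfy the same relations, by a standard argument (the easy half of [Ko]).

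Indeed, take a small ball in a complex 2-plane transverse to $X$ at a generic point. The hyperplanes containing $X$ cut out a pencil of lines, and the others miss the ball. An orbit of the scalar circle action is central in the fundamental group of the complement of these lines. It links each line once, so its class is $\sum_{H'\supset X}m_{H'}$.

Hence $t_H\mapsto m_H$ defines a surjection $\mathfrak t_I^\Gamma\to\mathfrak g$. By (5), the composite
$$\mathfrak t_I^\Gamma\twoheadrightarrow\mathfrak g\xrightarrow{\ \operatorname{gr}G\ }\mathfrak t_I^\Gamma$$
is multiplication by $\mu^d$ in degree $d$. So $\operatorname{gr}G$ is bijective. By completeness, $G$ is bijective on the completed vertex groups. The groupoids are connected, so $G$ is an isomorphism. With (I4), this proves Theorem B. ∎

## 5. Proof of Theorem C

### 5.1. Automorphisms of braids

In $B_2^1$ put $\sigma=\sigma_1$, $x=\tau$, $y=\sigma^2$ and $z=\sigma^{-1}x\sigma$. The pure subgroup is the direct product of the free group $\langle x,y\rangle$ and the group generated by the full twist $C=xyz$. Hence $\pi_1(W_2)=L\times\langle C^N\rangle$, where $L$ is the kernel of the map $\langle x,y\rangle\to\Gamma$ given by $x\mapsto\bar1$, $y\mapsto\bar0$.

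We compute in the vertex group of $\widehat{\mathbf{PaB}}{}^\Gamma(2)/(\Gamma^2\rtimes\mathfrak S_2)$. For a pure braid $w$, put $w^{[\nu]}=w\,(w^N)^{(\nu-1)/N}$.

The set $\mathrm{GTM}_{\bar1}(N,\mathbf k)$ consists of the triples $(\lambda,f,g)$, with $(\lambda,f)\in\mathrm{GT}(\mathbf k)$ and $g\in\hat L$, satisfying two equations. The first is (3) with $(f,g)$ in place of $(\varphi,\psi)$. The second is
$$x^{[\lambda]}g(x,y)\,y^{\frac{\lambda+1}2}g(z,y)^{-1}z^{[\lambda]}g(z,y)\,y^{\frac{\lambda-1}2}g(x,y)^{-1}=C^{[\lambda]}.\tag{6}$$

Repeat Step 2 with target $\widehat{\mathbf{PaB}}{}^\Gamma$, over $(\lambda,f)$. The candidates are $E\mapsto x^{[\nu]}$ and $\Psi\mapsto g\Psi$, with $g\in\widehat{\pi_1(W_2)}$. Relation (U) says that $g\in\hat L$, and (M) is (3). Relation (R) holds because $x^{[\nu]}(x^{-1}C)^{[\nu]}=C^{[\nu]}$ is central. Relation (O) reads
$$(x^{-1}C)^{[\nu]}=g\,y^{\frac{\lambda-1}2}\sigma\,g^{-1}\,x^{[\nu]}\,g\,\sigma y^{\frac{\lambda-1}2}g^{-1}.$$

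The linking number of strands $1$ and $2$ gives $\nu=\lambda$. Writing the first $\sigma$ as $y\sigma^{-1}$ then turns the equation into (6).

The resulting endomorphism raises each $\gamma_H$ to the power $\lambda$. It therefore acts on $\mathfrak g$ by $\lambda^d$ in degree $d$, and is invertible. So the automorphisms correspond bijectively to $\mathrm{GTM}_{\bar1}(N,\mathbf k)$.

*Notation of [CG].* There, (6) is read modulo $C$. This is equivalent, since deleting strand $1$ detects the central factor and makes (6) trivial. Also, $g^{0,12,3}=g(x_{01}x_{02}x_{12},x_{13}x_{23})$ is written there without $x_{12}$, which commutes with both arguments. The two expressions differ by $x_{12}^r$, where $r$ is the exponent sum of $x$ in $g$. Counting $x_{01}$ in either version of (3) gives $r=0$.

### 5.2. Automorphisms of chord diagrams

Put $h_a=s_1^a\cdot h$. The set $\mathrm{GRT}_{\bar1}^\Gamma(\mathbf k)$ consists of the triples $(\lambda,g,h)$, with $(\lambda,g)\in\mathrm{GRT}(\mathbf k)$ and $h\in\exp\hat{\mathfrak f}$, satisfying three equations. The first two are (3) and (4) for $(\mu,\varphi,\psi)=(0,g,h)$. In this case (4) says that $hh'^{-1}$ is fixed by $s_2$, or equivalently by $s_1$. The third is the *special condition*
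$$c-t_{01}=\operatorname{Ad}(hh'^{-1})\,t_{02}+\sum_a\operatorname{Ad}(h_a)\,t_{12}^a.\tag{7}$$

We need a linear analogue of Lemma 1. In a moperad of Lie algebras, $\xi\circ\eta$ is the sum of the commuting elements $\xi\circ0$ and $0\circ\eta$. Superscripts denote composition with zeros.

**Lemma 2.** *Let $\mathfrak s$ be a $\Gamma$-moperad of Lie algebras over $\mathfrak t$, with $\mathfrak s(\emptyset)=0$. Put $u_{ij}^a=s_i^a\cdot(0\circ t_{ij})$. Equivariant morphisms $\mathfrak t^\Gamma\to\mathfrak s$ correspond, by $t_{01}\mapsto\kappa$, to the invariant elements $\kappa\in\mathfrak s(1)$ such that*
$$\kappa^{0,12}=\kappa^{0,1}+\kappa^{01,2},\qquad \kappa^{01,2}=\kappa^{0,2}+\sum_au_{12}^a.\tag{8}$$

*Proof.* The element $t_{01}$ satisfies (8), and a morphism must be given by $t_{0i}\mapsto\kappa^{0,i}$ and $t_{ij}^a\mapsto u_{ij}^a$.

Conversely, these formulas define an equivariant linear map in degree one, since $0\circ t_{ij}$ is fixed by $s_is_j$ and by every other $s_l$. This map respects compositions. By associativity, it is enough to check this when one end of a chord is deleted or doubled. Deletion gives $0$. Doubling an end of $u_{ij}^a$ is computed in $\mathfrak t$, and doubling an end of $\kappa^{0,i}$ is given by (8).

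Finally, each relation in (2) is a $\Gamma^I$-translate of a relation $[\xi\circ0,\,0\circ\eta]=0$ with $\xi,\eta$ generators. Use $\circ_0$ for the first, second and fourth relations, and insert $\eta=t_{ij}$ for the third and fifth. So the relations hold in $\mathfrak s$. ∎

Let $F$ be the automorphism of $G\mathbf{PaCD}$ given by $(\lambda,g)$. Write an equivariant endomorphism of $\mathcal D$ over $F$ as
$$G(e^\xi:p\to q)=e^{G_p(\xi)}G_{pq},$$
and write $F$ in the same way. Thus $G$ consists of two families, each equivariant and compatible with compositions:

- elements $G_{pq}$ with $G_{pq}G_{qr}=G_{pr}$;
- Lie algebra maps $G_p:\mathfrak t_I^\Gamma\to\hat{\mathfrak t}_I^\Gamma$ with $G_p=\operatorname{Ad}(G_{pq})\,G_q$.

**The first family** is the same as an equivariant morphism $\mathbf{PaB}^\Gamma\to\mathcal D$ over $(\mu,\varphi)=(0,g)$ that kills all loops. The last condition is automatic by (5), because meridians normally generate $\pi_1(W_I)$. By Step 2, these families correspond to the solutions $h$ of (3) and (4) with $\mu=0$.

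**The second family.** Fix such an $h$. Let $\mathfrak s(I)$ be the Lie algebra of families $(\xi_p)$ in $\hat{\mathfrak t}_I^\Gamma$ with $\xi_p=\operatorname{Ad}(G_{pq})\xi_q$. Such a family is determined by an arbitrary value at any one object. Define
$$(\xi\circ_0\eta)_{p\circ_0q}=\xi_p\circ_0\eta_q,\qquad(\xi\circ_i\eta)_{p\circ_iq}=\xi_p\circ_iF_q(\eta),\qquad(s_i\xi)_{s_ip}=s_i\cdot\xi_p.$$
These rules do not depend on the choice of $p,q$, because $(G_{pq})$ is equivariant and compatible with compositions. They make $\mathfrak s$ a $\Gamma$-moperad over $\mathfrak t$. A second family $(G_p)$ is exactly an equivariant morphism $\mathfrak t^\Gamma\to\mathfrak s$.

Apply Lemma 2. Necessarily $\kappa=\nu t_{01}$ for some $\nu\in\mathbf k$. The values at the object $(01_0)2_0$ are
$$\kappa^{0,1}=\nu t_{01},\qquad\kappa^{01,2}=\nu(c-t_{01}),\qquad\kappa^{0,12}=\nu c,$$
$$\kappa^{0,2}=\nu\operatorname{Ad}(hh'^{-1})\,t_{02},\qquad u_{12}^a=\lambda\operatorname{Ad}(h_a)\,t_{12}^a.\tag{9}$$
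The last three values are transported from $0(1_02_0)$, $(02_0)1_0$ and $0(1_a2_0)$, along $h$, $hh'^{-1}$ and $h_a$ respectively.

The first equation of (8) therefore always holds. The second gives $\nu=\lambda$ in degree one, and then becomes (7). Each $G_p$ is invertible, since its associated graded is $\lambda^d$ in degree $d$. So the automorphisms correspond bijectively to $\mathrm{GRT}_{\bar1}^\Gamma(\mathbf k)$.

### 5.3. Composition

In $\mathcal D$, let $\Psi$ denote the trivial arrow $(01_0)2_0\to0(1_02_0)$. For each of our three kinds of isomorphism, the last coordinate $v$ of its triple is defined by $G(\Psi)=v\Psi$. Hence $G_1$ followed by $G_2$ has last coordinate
$$G_2(v_1)\,v_2.\tag{10}$$
Its first two coordinates are given by Drinfeld's laws (I4).

Since $x=E^{0,1}$ and $y=\Psi R^{1,2}R^{2,1}\Psi^{-1}$, and by (9), the element $G_2(v_1)$ is obtained from $v_1$ by the following substitution.

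| $G_2$ | Substitution |
|---|---|
| $(\lambda,f,g)$ | $x\mapsto x^{[\lambda]}$, $\ y\mapsto g\,y^\lambda g^{-1}$ |
| $(\mu,\varphi,\psi)$ | $x\mapsto e^{\mu t_{01}/N}s_1$, $\ y\mapsto\psi\,e^{\mu t_{12}^0}\psi^{-1}$ |
| $(\lambda,g,h)$ | $t_{01}\mapsto\lambda t_{01}$, $\ t_{12}^a\mapsto\lambda\operatorname{Ad}(h_a)\,t_{12}^a$ |

For example, on the free generators of $L$ the middle row reads
$$x^N\mapsto e^{\mu t_{01}},\qquad x^ayx^{-a}\mapsto\operatorname{Ad}(e^{a\mu t_{01}/N}\psi_a)\,e^{\mu t_{12}^a}.$$

Formula (10), with these substitutions, is the definition of Enriquez's two group laws and two actions, written throughout in our order of products. So the three bijections respect all four operations. ∎

In particular, we have recovered the fact that Enriquez's formulas define groups acting freely and transitively. The nonemptiness of $\mathrm{Ass}^\Gamma(\mathbf k)$ is a separate theorem of [En]. Like [CG], we do not reprove it, and our comparison does not use it.

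## 6. Proof of Theorem D

As in [Dr, Proposition 5.7], we show that the defect is a cocycle. We use one further fact: the elements $t_{03},t_{13}^a,t_{23}^a$ freely generate a Lie subalgebra of $\mathfrak t_3^\Gamma$ [En, §2.1.2].

Let $g\in\mathrm{GRT}_1(\mathbf k)$, and let $h$ satisfy (3) and (4) with $\mu=0$. Construct $\mathfrak s$ as in §5.2, with $\lambda=\nu=1$. Condition (7) says that
$$S=\kappa^{01,2}-\kappa^{0,2}-\sum_au_{12}^a\in\mathfrak s(2)$$
vanishes. In $\mathfrak s(3)$ we have
$$S^{0,12,3}=\kappa^{012,3}-\kappa^{0,3}-\sum_a(u_{13}^a+u_{23}^a)=S^{01,2,3}+S^{0,1,3},$$
because the two terms $\kappa^{01,3}$ on the right cancel.

Suppose $S\ne0$. Its lowest-degree term is the same at all objects, and has degree at least $2$ by (9). This term is therefore a homogeneous Lie polynomial $P(t_{02}\mid t_{12}^0,\dots,t_{12}^{N-1})$. Taking lowest-degree terms above and using freeness, we obtain the identity
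$$P(U\mid X+Y)=P\Big(U+\sum_aX_a\ \Big|\ Y\Big)+P(U\mid X)$$
in free variables $U$, $X=(X_a)$ and $Y=(Y_a)$.

Let $V\mathbf e_a$ be the tuple with $V$ in position $a$ and $0$ elsewhere. Then $P(0\mid V\mathbf e_a)=0$, since it is a Lie polynomial of degree at least $2$ in one variable. Setting $U=0$ and $X=V\mathbf e_a$ gives
$$P(V\mid Y)=P(0\mid Y+V\mathbf e_a)\qquad\text{for every }a.$$
The left side does not depend on $a$. So in $P(0\mid Y)$ we may move the entries of $Y$, one at a time, into position $0$. This gives $P(0\mid Y)=P(0\mid(\sum_aY_a)\mathbf e_0)=0$. The last displayed identity then gives $P=0$, a contradiction. ∎

## References

- [BN] D. Bar-Natan, *On associators and the Grothendieck–Teichmüller group I*, Selecta Math. 4 (1998), 183–212.
- [Br] A. Brochier, *Cyclotomic associators and finite type invariants for tangles in the solid torus*, Algebr. Geom. Topol. 13 (2013), 3365–3409.
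- [CG] D. Calaque, M. Gonzalez, *A moperadic approach to cyclotomic associators*, arXiv:2004.00572.
- [CR] D. Calaque, V. Roca i Lucio, *Associators from an operadic point of view*, arXiv:2402.05539.
- [Ch] W.-L. Chow, *On the algebraical braid group*, Ann. of Math. 49 (1948), 654–658.
- [DHLRS] Z. Dancso, I. Halacheva, G. Laplante-Anfossi, M. Robertson, C. Singh, *Genus zero Kashiwara–Vergne solutions from braids*, arXiv:2507.16243.
- [Dr] V. Drinfeld, *On quasitriangular quasi-Hopf algebras and a group closely connected with* $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$, Leningrad Math. J. 2 (1991), 829–860.
- [En] B. Enriquez, *Quasi-reflection algebras and cyclotomic associators*, Selecta Math. 13 (2008), 391–463; arXiv:math/0408035.
- [EF] B. Enriquez, H. Furusho, *Mixed pentagon, octagon and Broadhurst duality equation*, arXiv:1103.1188.
- [Fr] B. Fresse, *Homotopy of Operads and Grothendieck–Teichmüller Groups, Part 1*, Math. Surveys Monogr. 217, AMS, 2017.
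- [H] M. Hirose, *The cyclotomic Grothendieck–Teichmüller group and the motivic Galois group*, arXiv:2301.04064.
- [JS] A. Joyal, R. Street, *Braided tensor categories*, Adv. Math. 102 (1993), 20–78.
- [Ko] T. Kohno, *On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces*, Nagoya Math. J. 92 (1983), 21–37.
- [ML] S. Mac Lane, *Natural associativity and commutativity*, Rice Univ. Studies 49 (1963), 28–46.
- [SSS] H. Salmasian, A. Savage, Y. Shen, *Affinizations and braided module categories*, arXiv:2610.39456.
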